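\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sfcdga}{\mathbf{sf\,CDGA}}
\newcommand{\bcrg}{\mathbf{bCrg}}

\begin{document}

\title[Corings and curved algebras: a short proof]{Corings and semi-free curved differential graded algebras: a short proof of the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
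\subjclass[2020]{16T15; 16E45}

\begin{abstract}
A short proof is given of Brzezi\'nski's theorem that corings with surjective counits and semi-free curved differential graded algebras form equivalent categories. Both directions of the correspondence, for objects and for morphisms, are read off from one lemma on derivations. No flatness or finiteness is assumed.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Roiter \cite{Roi}, a coring with a grouplike element carries the same information as a semi-free differential graded algebra. Brzezi\'nski showed that the grouplike element may be replaced by any element of counit one, at the price of a curvature, and that an equivalence of categories results \cite[Theorems~3.1 and 3.11, Corollary~3.12]{Brz}; see also the survey \cite[Theorem~4.29]{Kul}. His proof constructs a functor in each direction, verifies the axioms for the objects and morphisms produced by each, and then compares the composites with the identity functors. The purpose of this note is to obtain the same statements, with the same formulae, from a single calculation.

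The tool we use, twisting by an element of degree one, is built into Positselski's definition of morphisms of curved algebras \cite{Pos93}. Over a field, the curved algebra of a coalgebra is his cobar construction \cite[Section~6.1]{Pos11}; the dual description of unital algebras by curved bar constructions is extended to commutative base rings by Burke \cite{Bur}. Closest to our argument is an observation of Chuang, Lazarev and Mannan \cite[Example~4.5(2)]{CLM}: over a field, the reduced bar construction is a curved subalgebra of a twist of the unreduced one, and the latter is recovered by adjoining one generator. The uncurving functor \cite[Section~3]{HL} rests on the same idea. Here this observation is turned into a necessary and sufficient criterion, for both objects and morphisms, which applies over any noncommutative base algebra.

The criterion is Lemma~\ref{lem.twist} in Section~2. It compares the failure of the curved axioms with the failure of the uncurved ones, and so can be read in either direction. Section~2 also contains the three facts about bimodules needed to apply it. The equivalence is deduced in Section~3. The three longest calculations in the proof of \cite[Theorem~3.11]{Brz} that involve the coring axioms are no longer needed: coassociativity of the reconstructed coring, comultiplicativity of the reconstructed morphisms, and comultiplicativity of the comparison isomorphism. No result of the papers cited above is assumed.

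Algebras are associative and unital over a commutative ring $\KK$, which acts centrally on bimodules, and all maps are $\KK$-linear. Gradings are by non-negative integers and brackets are graded commutators. A \emph{derivation} is a map $d$ of degree one such that $d(rs)=d(r)s+(-1)^{|r|}r\,d(s)$. Products in the tensor algebra $T_A(M)$ of an $A$-bimodule $M$ are written by juxtaposition. Thus $x^2=x\ot_A x$ and $[x,v]=x\ot_A v+v\ot_A x$ for $x,v\in M$.

\section{Preliminaries on derivations and based bimodules}

\subsection{Curved algebras and twisted derivations}

\begin{definition}[\cite{Pos93}]
A \emph{curved differential graded algebra}, or \emph{curved algebra} for short, is a graded algebra $R$ with a derivation $d$ and an element $\gamma\in R^2$ such that $d^2=[\gamma,-]$ and $d\gamma=0$. A \emph{morphism} $(f,\omega):(R,d,\gamma)\to(R',d',\gamma')$ consists of a graded algebra map $f$ and an element $\omega\in R'^1$ such that
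\begin{equation}\label{mor}
f(dr)=d'f(r)+[\omega,f(r)],\qquad f(\gamma)=\gamma'+d'\omega+\omega^2,
\end{equation}
for all $r\in R$. Morphisms compose by $(f',\omega')\circ(f,\omega)=(f'f,f'(\omega)+\omega')$. Curved algebras with $R=T_A(V)$, for an algebra $A$ and an $A$-bimodule $V$, are called \emph{semi-free}. They form a full subcategory $\sfcdga$.
\end{definition}

Let $\partial$ be a derivation of a graded algebra $S$, not assumed to square to zero. For $x\in S^1$ define a derivation and an element of degree two by
$$
d_x=[x,-]-\partial,\qquad \gamma_x=x^2-\partial x.
$$

\begin{lemma}\label{lem.twist}
Let $R\subseteq S$ be a graded subalgebra such that $d_x(R)\subseteq R$, $\gamma_x\in R$, and $S$ is generated by $R$ and $x$.
\begin{enumerate}
\item $(R,d_x,\gamma_x)$ is a curved algebra if and only if $\partial^2=0$.
\item Let $(S',\partial',y,R')$ be a second set of such data, and let $F:S\to S'$ be a graded algebra map with $F(R)\subseteq R'$ and $\omega:=F(x)-y\in R'$. Then $(F|_R,\omega)$ satisfies \eqref{mor} if and only if $F\partial=\partial'F$.
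\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $s\in S$ we have $[x,[x,s]]=[x^2,s]$ and $\partial[x,s]=[\partial x,s]-[x,\partial s]$. Moreover, $[x,x^2]=0$ and $\partial(x^2)=-[x,\partial x]$. Hence
$$
d_x^2s=[\gamma_x,s]+\partial^2s,\qquad d_x\gamma_x=\partial^2x.
$$
The axioms of a curved algebra thus say that $\partial^2$ vanishes on $R$ and on $x$. Since $\partial^2(st)=\partial^2(s)t+s\,\partial^2(t)$, this means that $\partial^2=0$.

(2) Put $E=\partial'F-F\partial$. Since $F(x)=y+\omega$,
\begin{align*}
F(d_xs)&=[y+\omega,Fs]-\partial'Fs+Es=d_yFs+[\omega,Fs]+Es,\\
F(\gamma_x)&=(y+\omega)^2-\partial'(y+\omega)+Ex=\gamma_y+d_y\omega+\omega^2+Ex.
\end{align*}
Thus \eqref{mor} says that $E$ vanishes on $R$ and on $x$. Since $E(st)=E(s)F(t)+(-1)^{|s|}F(s)E(t)$, this means that $E=0$.
\end{proof}

We use two standard properties of tensor algebras. An algebra map $f_0:A\to B$ and an $A$-bimodule map $f_1:M\to N$ into a $B$-bimodule extend to a graded algebra map $T(f_0,f_1):T_A(M)\to T_B(N)$, and every graded algebra map is of this form. Likewise, maps $d:A\to M$ and $d:M\to M\ot_AM$ that obey the Leibniz rule on products $ab$, $am$, $ma$, for $a,b\in A$ and $m\in M$, extend uniquely to a derivation of $T_A(M)$. Indeed, these rules make $\sum_i(-1)^{i-1}m_1\cdots d(m_i)\cdots m_n$ balanced over $A$.

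\subsection{Corings and based bimodules}

\begin{definition}
An \emph{$A$-coring} $\cC=(C,\Delta,\eps)$ is an $A$-bimodule $C$ with bimodule maps $\Delta:C\to C\ot_AC$ and $\eps:C\to A$ such that $\Delta$ is coassociative and counital:
$$
(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta,\qquad(\eps\ot\id)\Delta=\id=(\id\ot\eps)\Delta.
$$
A \emph{morphism} to a $B$-coring $\cD=(D,\Delta',\eps')$ consists of an algebra map $f_0:A\to B$ and an $A$-bimodule map $f_1:C\to D$ which preserve counits, $\eps'f_1=f_0\eps$, and are comultiplicative, $\Delta'f_1=T(f_0,f_1)\Delta$.
\end{definition}

Any bimodule map $\Delta:C\to C\ot_AC$ extends to a derivation $\partial$ of $T_A(C)$ vanishing on $A$. From now on $d_x$ and $\gamma_x$ refer to this $\partial$. On $C$ we have $\partial^2=(\Delta\ot\id-\id\ot\Delta)\Delta$. Checking on the generators $A$ and $C$, and writing $F=T(f_0,f_1)$, we get
\begin{equation}\label{dict}
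\begin{aligned}
\Delta\text{ is coassociative}&\iff\partial^2=0,\\
(f_0,f_1)\text{ is comultiplicative}&\iff F\partial=\partial'F.
\end{aligned}
\end{equation}

\begin{example}
Take $R=S=T_A(C)$ in Lemma~\ref{lem.twist}. It shows that $(T_A(C),d_x,\gamma_x)$ is a curved algebra for every coring $\cC$ and every $x\in C$. It also shows that, for every $y\in D$, a coring morphism $(f_0,f_1):\cC\to\cD$ gives a morphism $(T(f_0,f_1),f_1(x)-y)$ to $(T_B(D),d_y,\gamma_y)$. These are parts (1) and (2) of \cite[Theorem~3.1]{Brz}.
\end{example}

\begin{definition}
A \emph{based bimodule} $(C,\eps,x)$ is an $A$-bimodule $C$ with a bimodule map $\eps:C\to A$ and an element $x\in C$ such that $\eps(x)=1$. A \emph{based coring} $(\cC,x)$ is a coring with such an element. Based corings, with all coring morphisms between them, form a category $\bcrg$.
\end{definition}

Put $V=\ker\eps$. Then $[x,a]\in V$ for all $a\in A$. Furthermore, $C=Ax\oplus V$ as a left module and $C=xA\oplus V$ as a right module, the first summand being free on $x$ in both cases.

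\begin{lemma}\label{lem.based}
Let $(C,\eps,x)$ be a based bimodule and $V=\ker\eps$.
\begin{enumerate}
\item A bimodule map $g:V\to M$ extends to a bimodule map $C\to M$ with $x\mapsto m$ if and only if $g([x,a])=ma-am$ for all $a\in A$. The extension is unique.
\item The canonical map identifies $V\ot_AV$ with the common kernel of $\eps\ot\id$ and $\id\ot\eps$ in $C\ot_AC$.
\item If $T_A(V)$ has a derivation $d$ with $da=[x,a]$ for all $a\in A$, then the canonical map $T_A(V)\to T_A(C)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The only left linear extension is $ax+v\mapsto am+g(v)$. It is right linear exactly when it sends each $xa=ax+[x,a]$ to $ma$.

(2) An element of $C\ot_AC=(xA\oplus V)\ot_A(Ax\oplus V)$ is uniquely of the form $xax+xv+v'x+t$, with $a\in A$, $v,v'\in V$ and $t\in V\ot_AV$. The two maps send it to $ax+v$ and $xa+v'$, which both vanish exactly when $a$, $v$ and $v'$ do.

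(3) Let $\lambda:T_A(V)\to\mathrm{End}_\KK(T_A(V))$ be the left regular representation. The Leibniz rule gives $\lambda([x,a])=d\circ\lambda(a)-\lambda(a)\circ d$. By (1), $\lambda|_V$ extends to a bimodule map on $C$ with $x\mapsto d$, which induces a representation of $T_A(C)$. So the injective map $\lambda$ factors through $T_A(V)\to T_A(C)$.
\end{proof}

Letting $x$ act as $d$ is suggested by Positselski's device of adjoining the differential to a curved ring as a new element \cite{Pos21}.

\section{Based corings as semi-free curved algebras}

In this section Lemma~\ref{lem.twist} is applied to $R=T_A(\ker\eps)$ and $S=T_A(C)$.

\subsection{From a bijection of structures...}

\begin{proposition}\label{prop.obj}
Let $(C,\eps,x)$ be a based bimodule and $V=\ker\eps$. The equations
\begin{equation}\label{key}
\Delta(v)+dv=[x,v]\quad(v\in V),\qquad \Delta(x)+\gamma=x^2
\end{equation}
define a bijection between corings $(C,\Delta,\eps)$ and those curved algebras $(T_A(V),d,\gamma)$ in which $da=[x,a]$ for all $a\in A$. For corresponding structures, $T_A(V)$ is a subalgebra of $T_A(C)$, $d$ is the restriction of $d_x$, and $\gamma=\gamma_x$.
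\end{proposition}

\begin{proof}
Both $\eps\ot\id$ and $\id\ot\eps$ send $[x,v]$ to $v$ and $x^2$ to $x$. So, by Lemma~\ref{lem.based}(2), a bimodule map $\Delta$ is counital if and only if the elements $dv$ and $\gamma$ defined by \eqref{key} lie in $V\ot_AV$.

Given a coring, it follows that $\gamma:=\gamma_x$ lies in $V\ot_AV$ and that $d_x$ restricts to maps $A\to V$ and $V\to V\ot_AV$. These inherit the Leibniz rule, so they extend to a derivation $d$ of $T_A(V)$, and \eqref{key} holds.

Given a curved algebra as in the statement, put $g(v)=[x,v]-dv$. This is a bimodule map $V\to C\ot_AC$, because $[x,-]$ and $d$ both obey the Leibniz rule and agree on $A$. Since
$$
g([x,a])=[x,[x,a]]-d^2a=[x^2-\gamma,a],
$$
Lemma~\ref{lem.based}(1) extends $g$ to a bimodule map $\Delta$ satisfying \eqref{key}. It is counital by the first paragraph.

In either case $T_A(V)\subseteq T_A(C)$ by Lemma~\ref{lem.based}(3). We have $\gamma=\gamma_x$, and $d$ agrees with $d_x$ on $A$ and $V$, hence on $T_A(V)$. As $T_A(V)$ and $x$ generate $T_A(C)$, Lemma~\ref{lem.twist}(1) and \eqref{dict} show that $(T_A(V),d,\gamma)$ is a curved algebra if and only if $\Delta$ is coassociative. Thus each kind of structure gives the other. The two passages are mutually inverse, since \eqref{key} determines each of $\Delta$ and $(d,\gamma)$ from the other.
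\end{proof}

\subsection{...to an equivalence of categories}

\begin{theorem}[Brzezi\'nski]\label{thm.main}
\leavevmode
\begin{enumerate}
\item There is a fully faithful functor $T:\bcrg\to\sfcdga$ which sends $(\cC,x)$ to $(T_A(\ker\eps),d_x,\gamma_x)$ and a morphism $(f_0,f_1):(\cC,x)\to(\cD,y)$ to $\bigl(T(f_0,f_1|_{\ker\eps}),\,f_1(x)-y\bigr)$.
\item The functor $T$ is an equivalence. A quasi-inverse $U$ sends $(T_A(V),d,\gamma)$ to the left module $Ax\oplus V$, based at the free generator $x$, with
\begin{gather*}
(ax+v)b=abx+a\,db+vb,\qquad\eps(ax+v)=a,\\
\Delta(ax+v)=a(x^2-\gamma)+[x,v]-dv.
\end{gather*}
It sends a morphism $(f,\omega)$ to the pair formed by $f|_A$ and $ax+v\mapsto f(a)(y+\omega)+f(v)$, where $y$ is the base point of the target.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Proposition~\ref{prop.obj} defines $T$ on objects. Take based corings $(\cC,x)$ over $A$ and $(\cD,y)$ over $B$, write $V$ and $W$ for the kernels of their counits, and fix an algebra map $f_0:A\to B$. By Lemma~\ref{lem.based}(1), the rule $g=f_1|_V$, $\omega=f_1(x)-y$ matches bimodule maps $f_1:C\to D$ bijectively with pairs formed by a bimodule map $g:V\to D$ and an element $\omega\in D$ such that
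\begin{equation}\label{zero}
g([x,a])=[y,f_0(a)]+[\omega,f_0(a)]\qquad(a\in A).
\end{equation}
Counits are preserved exactly when $g(V)\subseteq W$ and $\omega\in W$, and then \eqref{zero} is the first equation of \eqref{mor} in degree zero. Therefore every morphism $(T(f_0,g),\omega):T(\cC,x)\to T(\cD,y)$ comes from exactly one counit-preserving pair $(f_0,f_1)$. By Lemma~\ref{lem.twist}(2), applied to $F=T(f_0,f_1)$, and by \eqref{dict}, a counit-preserving pair gives a morphism of curved algebras if and only if it is comultiplicative. Hence $T$ is well defined and bijective on each set of morphisms. It preserves identities, and it preserves composition because
$$
f_1'f_1(x)-z=f_1'\bigl(f_1(x)-y\bigr)+\bigl(f_1'(y)-z\bigr)
$$
for any morphism $(f_0',f_1')$ from $(\cD,y)$ to a coring based at $z$.

(2) The formula for $(ax+v)b$ defines a right action by the Leibniz rule, and this action commutes with the left one. We obtain a based bimodule with $\ker\eps=V$ and $[x,a]=da$. By Proposition~\ref{prop.obj}, the stated $\Delta$ makes it a based coring which $T$ sends to $(T_A(V),d,\gamma)$. So the fully faithful functor $T$ is an equivalence. A quasi-inverse is given by these corings and the inverses of the bijections in (1), which is the stated $U$.
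\end{proof}

\begin{corollary}
The category $\sfcdga$ is equivalent to the category of corings with surjective counits.
\end{corollary}

\begin{proof}
A counit is surjective exactly when it takes the value $1$. Forgetting the base point is therefore a functor from $\bcrg$ to corings with surjective counits which is surjective on objects. It is fully faithful by the definition of $\bcrg$. Now apply Theorem~\ref{thm.main}.
\end{proof}

\begin{remark}
The inclusion $T_A(\ker\eps)\subseteq T_A(C)$, used tacitly in the proof of \cite[Theorem~3.1(3)]{Brz}, does not follow from the one-sided splittings of $\eps$ alone. Let $\KK$ be a field, $A=\KK[t]/(t^2)$ and $C=(A\ot_\KK A)/\KK(t\ot t)$, with $\eps$ the multiplication and $x=1\ot1$. Then $V$ has the basis $v=xt-tx$, and $tv=vt=0$. Hence $v^3\neq0$ in $T_A(V)$, whereas $v^3=v(xt-tx)v=0$ in $T_A(C)$. By Proposition~\ref{prop.obj}, this cannot happen for a based coring.
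\end{remark}

\end{document}
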